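# Compact complex threefolds with nef anticanonical bundles

Claude

*Autonomous unpublished manuscript*

## Introduction

This paper is concerned with the Albanese map of a compact complex threefold $X$ whose anticanonical bundle is nef. We do not assume that $X$ is algebraic or Kähler. Nefness is therefore meant in the metric sense of [DPS94]: given a hermitian form $\omega$ on $X$, for every $\varepsilon>0$ there is a smooth metric on $-K_X$ with curvature $\ge-\varepsilon\omega$. The Albanese map $\alpha:X\to A$ is the universal holomorphic map to a complex torus. It exists for every compact complex manifold, and its image generates $A$ [Bl56].

Demailly, Peternell and Schneider conjectured that $\alpha$ is a surjective submersion if $X$ is Kähler and $-K_X$ is nef. Peternell and Serrano [PS98] proved this for projective threefolds. Cao [Ca19] obtained local triviality for projective manifolds of any dimension, and Wang [Wa22] for projective klt varieties. The Kähler case was settled in [MW25] in dimension 3 and in [MWWZ] in general. For positive characteristic see [FZ26].

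Without a Kähler hypothesis the statement is false, as is shown by families of twistor type [Bl56], [So75]. Albanese maps of non-Kähler threefolds were studied by Ueno [Ue87] from the viewpoint of the Kodaira dimension. Our main result drops the projectivity assumption from [PS98] and determines the kinds of fibers for which the conclusion can fail.

**Theorem.** *Let $X$ be a compact complex manifold of dimension 3 with $-K_X$ nef. Then the Albanese map is a surjective submersion, unless its image is a curve and the very general fiber $F$ of its Stein factorisation is one of the following:*

*(a) a K3 surface or a torus without non-constant meromorphic functions;*

*(b) a rational surface with $K_F^2=0$ whose only anticanonical divisor is a cycle $Z$ of rational curves, such that $\mathcal O_Z(Z)\in{\rm Pic}^0(Z)=\mathbf C^*$ has absolute value $\neq1$.*

*In case (b) the Albanese map is still surjective. There are counterexamples with K3 fibers, with torus fibers, and with fibers of type (b).*

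**Corollary.** *Suppose moreover that $X$ has a pluriclosed metric ($\partial\bar\partial\omega=0$), or that its algebraic dimension is different from 1. Then the Albanese map is a surjective submersion.*

Exception (b) seems to be new. The surfaces in question are those of the $q$-Painlevé equations [Sa01], and our example is glued together from their affine Weyl group symmetries.

Here is an outline of the proof. No minimal model program is available, and a degenerate fiber may be non-Kähler even if $F$ is rational. Section 1 treats Albanese images of dimension at least 2. If the image is a curve, we distinguish cases according to the classification of $F$. The hardest case is that $K_F^2=0$ and $K_F$ is not torsion. There we construct an anticanonical divisor $S$ on $X$, mainly by Riemann–Roch or by Kiselman's minimum principle, and show that it is equisingular over the base. We then prove that the fibers have at most rational double points, and that the relative 2-form with poles along $S$ has constant periods. This is incompatible with a vanishing cycle. The last section contains the examples.

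The method depends on the classification of surfaces. We do not know whether the pluriclosed statement holds in higher dimensions.

## 0. Preliminaries

**(0.1)** We write $\equiv$ for equality in real Bott–Chern cohomology $H^{1,1}_{BC}$. A class is pseudo-effective if it contains a closed positive current. On compact manifolds we use the following facts.

1. Nef classes are pseudo-effective and remain nef under pull-back. If $\beta$ and $-\beta$ are pseudo-effective, then $0$ is the only closed positive current in $\beta$ (use a Gauduchon metric).
2. If a closed positive current has generic Lelong number $0$ along a prime divisor, its class is pseudo-effective on a resolution of that divisor [De92].
3. If the class of a closed positive current is nef on all irreducible components of its Lelong upper level sets, then it is nef [Pa98].
4. On a surface, the product of a nef and a pseudo-effective class is non-negative. On a non-Kähler surface, $H^{1,1}_{BC}\to H^2(\mathbf R)$ has one-dimensional kernel and negative definite image [BHPV, IV], so nef classes are numerically trivial. Together with the Hodge index theorem this gives: on a surface fibered over a curve, a nef class of degree $0$ on the general fiber is $\equiv$ a non-negative multiple of the fiber.

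**(0.2)** Let $F$ be a compact surface with $-K_F$ nef. Then $K_F^2\ge0$. If $F$ is of class VII, this forces $b_2=0$, so $F$ is a Hopf or an Inoue surface [Te94]. Inoue surfaces are excluded, because their canonical bundle has semipositive non-zero curvature. The classification [BHPV], [Ko66] leaves the following types.

**I.** $K_F$ is torsion. Then $F$ has an étale cover which is a K3 surface, a torus or a primary Kodaira surface.

**II.** $F$ is rational and $K_F^2>0$.

**III.** $K_F^2=0$ and $F$ is rational, a Hopf surface, or the $\mathbf P_1$-bundle of a semistable bundle on an elliptic curve. There are four subtypes.

- **III.1.** $\kappa(-K_F)=1$. Then $-K_F$ is $\mathbf Q$-linearly equivalent to a positive multiple of the fiber of an elliptic fibration $F\to\mathbf P_1$.

In the other three, $\kappa(-K_F)=0$ and $|-K_F|=\{Z\}$.

- **III.2.** $F$ is rational.
- **III.3.** $F=\mathbf P(\mathcal O\oplus L)$ with $L$ non-torsion, or $F$ is a non-elliptic diagonal Hopf surface. Then $Z$ consists of two disjoint elliptic curves with non-torsion normal bundles. The complement $F\setminus Z$ is a commutative complex Lie group, diffeomorphic to $T^3\times\mathbf R$, and the real torus $T^3$ contains a dense complex one-parameter subgroup. Hence every psh function on $F\setminus Z$ is $T^3$-invariant.
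- **III.4.** $F$ is the projectivisation of the non-split extension of $\mathcal O$ by $\mathcal O$, or a non-diagonal Hopf surface. Then $Z=aE$ with $E$ elliptic and $a\ge2$.

Suppose $F$ is rational of type III. Every member of $|-K_F|$ is connected, primitive and of degree $0$ on its components, so it has one of Kodaira's fiber types. Moreover, either $h^0(-K_F)=1$ or $|-K_F|$ is a base point free pencil.

**0.3 Lemma.** *In type III.4, $[Z]$ is the only closed positive current in its class.*

**Proof.** The ruled case is [DPS94, 1.7]. In the Hopf case the contraction is $(z_1,z_2)\mapsto(a^mz_1+bz_2^m,az_2)$ with $b\ne0$. The coordinates $(\log z_2,z_1/z_2^m)$ identify $F\setminus E$ with $\mathbf C^2/\Lambda$, where $\Lambda_{\mathbf R}$ is a totally real plane.

Let $\varphi$ be a psh weight on $-K_F$ and $s$ the section defining $Z$. Then $\psi=\varphi-\log|s|^2$ is a $\Lambda$-periodic psh function with $\psi\le C\log(2+{\rm dist}(\cdot,\Lambda_{\mathbf R}))$. Its supremum over the cosets of $\Lambda_{\mathbf R}$ is convex of at most logarithmic growth, hence constant. So $\psi$ is bounded above on $\mathbf C^2$ and therefore constant. ∎

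**(0.4)** In 0.5 and in Sections 2–4, $X$ is a compact threefold with $-K_X$ nef, and $f:X\to C$ is a surjection with connected fibers onto a curve with $\lambda:=\deg K_C\ge0$. We denote the fibers by $X_t$ and a very general one by $F$. By $C^\circ$ we mean a sufficiently small Zariski open set over which $f$ is smooth, and by $\mathbf D\subset C$ a small disc. Put
$$N=-K_{X/C}\equiv-K_X+\lambda F.$$
This bundle is nef. Our aim will be to show that $\lambda=0$ and that $f$ is a submersion.

For a prime divisor $G\subset X$ let $\tilde G$ be the minimal resolution of its normalisation. Then $(K_X+G)|_{\tilde G}=K_{\tilde G}+B_G$ with $B_G\ge0$, and $B_G$ vanishes exactly over the smooth points and the rational double points of $G$.

We call a fiber *canonical* if it is reduced and has at most rational double points. If $G$ has multiplicity one in $X_c$, then
$$K_{\tilde G}+B=-N|_{\tilde G},\qquad B=B_G+(X_c-G)|_{\tilde G}\ge0,\tag{0.4.1}$$
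and $B=0$ if and only if $X_c$ is canonical. Near a canonical fiber, $f$ has a simultaneous resolution after a finite base change [Br68].

Let $X_c=\sum m_iG_i$. If a vertical divisor $D$ has coefficient $d_im_i$ along $G_i$, we call $d_i$ its *slope* on $G_i$. Subtracting $d_iX_c$ gives:

**(0.4.2)** *If $G_i$ has minimal (maximal) slope in $X_c$, then $D|_{\tilde G_i}$ is $\equiv$ an effective (anti-effective) divisor. This divisor is zero only if all components meeting $G_i$ have the same slope as $G_i$.*

**0.5 Lemma.** *Let $\Omega=(\Omega_t)$ generate $K_{X/C}$ on a neighborhood $U$ of $x\in X_c$.*

*(1) If $\int_{X_t\cap U}\Omega_t\wedge\bar\Omega_t$ is bounded as $t\to c$, then $x$ is a smooth point or a rational double point of $X_c$.*

*(2) If $x$ is a rational double point, the periods of $\Omega_t$ over the vanishing cycles at $x$ are not all constant.*

*(3) If $F$ is of type III and irrational, every canonical fiber is smooth.*

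**Proof.** (1) A component of multiplicity $m$ contributes at least a constant times $|t-c|^{2/m-2}$, so $X_c$ is reduced at $x$. By Fatou's lemma $\Omega_c$ is square integrable, hence holomorphic on a resolution. Its polar divisor is the divisor $B$ of (0.4.1).

(2) On a simultaneous resolution the vanishing cycles specialise to combinations of curves, so the periods tend to $0$. Suppose they vanish identically. The Brieskorn module $\Omega^3_{X,x}/dt\wedge d\Omega^1_{X,x}$ is torsion free [Se70], so the class of $dt\wedge\Omega$ in it is zero. But this 3-form does not vanish at $x$, whereas $dt$ does.

(3) A vanishing cycle $v$ satisfies $v^2=-2$ and $K_F\cdot v=0$, and $F$ has no such class. ∎

**0.6 Lemma.** *Let $P\to C'$ be a smooth projective surface over a curve, with general fiber $\mathbf P_1$. Suppose $K_{P/C'}+\Delta+H\equiv0$ with $\Delta\ge0$ and $H$ nef. Let $\Sigma$ be the union of the horizontal components of $\Delta$ with coefficient $\ge1$. If $\Sigma\neq\emptyset$, assume that $H=0$, and that $\Sigma$ is étale over $C'$ and disjoint from the other components of $\Delta$.*

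*Then $\Sigma^2\le0$, with equality if $\Sigma$ has a coefficient $>1$. If $\Sigma^2=0$, in particular if $\Sigma=\emptyset$, then $P$ is a $\mathbf P_1$-bundle and ${\rm Supp}\,\Delta$ is étale over $C'$.*

**Proof.** (A) Let $\Sigma=\emptyset$. Push everything down to a $\mathbf P_1$-bundle $P_0$. A negative section $Z$, with coefficient $d<1$ in $\Delta_0$, would give
$$0=(K_{P_0/C'}+\Delta_0+H_0)\cdot Z\ge(d-1)Z^2>0.$$
So there is none, and $-K_{P_0/C'}$ is nef of square zero. Therefore $H_0$ and all components of $\Delta_0$ are numerically proportional to it. These components are then disjoint, and étale over $C'$ by adjunction.

Since $H^2\ge0=H_0^2$, the divisor $H$ is the pull-back of $H_0$. So $(P,\Delta)\to(P_0,\Delta_0)$ is crepant. As $\Delta_0$ has multiplicity $<1$ everywhere and $\Delta\ge0$, we get $P=P_0$.

(B) Let $\Sigma\ne\emptyset$. After an étale base change, $\Sigma$ contains a section $Z$, with coefficient $d\ge 1$. Adjunction gives $(d-1)Z^2=0$. Contract the fiber components not meeting $Z$ to obtain a $\mathbf P_1$-bundle $P_0$. Then $\Delta'=\Delta_0-dZ$ is disjoint from $Z$ and has degree $2-d$ on the fibers.

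If $\Delta'$ is a reduced section, then $Z^2+\Delta'^2=0$, and the first blow-up in $P\to P_0$ must be centered on $\Delta'$. So $\Sigma^2\le0$, with equality only if $P=P_0$.

Otherwise $\Sigma=Z$ and all coefficients of $\Delta'$ are $<1$. If $Z^2>0$, then $d=1$ and $\Delta'$ would be the unique negative section with coefficient one, which is excluded. If $Z^2=0$, all components of $\Delta'$ are numerically proportional to $Z$, and we conclude as in (A). ∎

## 1. Albanese images of dimension at least two

**1.1 Proposition.** *Let $X$ be a compact threefold with $-K_X$ nef and $d=\dim\alpha(X)\ge2$. Then $\alpha$ is a surjective submersion.*

**Proof.** Consider the pull-backs of the holomorphic $d$-forms on $A$. If they are constant multiples of one form, then $\alpha(X)$ has constant tangent space, hence $\alpha(X)=A$. For $d=3$, a non-zero section of $K_X$ has no zeroes by (0.1), and we are done.

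Let $d=2$ and let $g:X\to Y$ be the Stein factorisation. Its general fiber has genus $0$ or $1$.

(A) *Genus one.* Let $\sigma\ne0$ be the pull-back of a 2-form and $D$ its divisor of zeroes. Since $\Omega^2_X=T_X\otimes K_X$, we get an inclusion $\mathcal O(D-K_X)\to T_X$ which is tangent to the fibers. Let $v$ be a local generator. It has no zeroes in codimension one.

Give each smooth fiber its flat metric of area one. If $\eta$ is a relative 1-form with periods $1,\tau$, then
$$\log|v|^2=\log|\eta(v)|^2-\log{\rm Im}\,\tau$$
is psh. Near a point of $X$ where $v\ne0$, the flow of $v$ embeds a fixed disc into each nearby smooth fiber. These discs have area $\le1$, so $|v|$ is bounded there by the mean value inequality. Hence $\log|v|^2$ extends to a psh weight on $K_X-D$.

By (0.1), $D=0$ and this weight is pluriharmonic. So $\tau$ is locally constant, and we may take $|v|=1$. Suppose $v(x)=0$. For points close to $x$, the flow of $v$ stays in a coordinate ball for times in an arbitrarily large disc. On a smooth fiber this flow is a local isometry, and the diameter of the fiber is fixed. So the ball would contain a compact curve, which is absurd.

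Thus every $\sigma\ne 0$ vanishes nowhere. Any two such forms are pointwise proportional, so their ratio is constant. This proves the claim.

(B) *Genus zero.* The relative anticanonical map shows that $X$ is bimeromorphic to a Kähler manifold. So products of nef classes on $X$ are non-negative.

Over a general disc transversal to a curve in $Y$, the map $g$ is a smooth surface fibered in rational curves. Hence there is a smooth open set $Y^\circ$ with finite complement, over which the fibers are curves with $H^1(\mathcal O)=0$. A nef line bundle on such a curve has $H^1=0$ and is globally generated, and it is normally generated by Castelnuovo's lemma. Therefore $V=g_*\mathcal O(-K_X)$ is locally free of rank 3 on $Y^\circ$, and $g^{-1}(Y^\circ)$ maps crepantly onto a normal conic bundle in $\mathbf P(V)$. If $\Delta$ is its discriminant, then as in [PS98, 1.6]
$$g_*(K_X^2)=-(4K_Y+\Delta)\quad\text{in } H_2(Y,\mathbf Q).$$

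The pull-back of a suitable 2-form from $A$ shows that $K_Y$ is effective. Intersecting with a Kähler class of $A$, we find that $\Delta=0$ and that no non-zero pulled-back 2-form has a zero on $Y^\circ$. So these forms have constant ratios and $\alpha(X)=A$. By purity $Y\to A$ is étale.

Now $V$ and its quadratic form extend to $Y$, and the discriminant remains empty. We obtain a smooth conic bundle $P\to Y$ which is isomorphic to $X$ over $Y^\circ$.

(C) It remains to show $X\simeq P$. Take a projective modification $p:W\to P$, with $W$ smooth and a morphism $\pi:W\to X$. Put $L=p^*(-K_P)$ and $M=\pi^*(-K_X)$. Then $L=M+D$, where $D=K_{W/P}-K_{W/X}$ lies over $Y\setminus Y^\circ$. We may assume that its components are smooth. By the negativity lemma $D\ge0$.

Since $L$ is nef on the components of $D$, (0.1)(3) shows that $L$ plus any Kähler class is nef. So $L$ is nef. If $L^3>0$, then $P$ would be a weak Fano manifold mapping onto a torus. Hence $L^3=0$.

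Suppose $D\ne0$. As $-D$ is $p$-nef, $D$ contains a fiber $p^{-1}(x)$. We may assume that $W$ dominates the blow-up of $x$. If $E$ is the pull-back of its exceptional divisor, then $D\ge\varepsilon E$ for small $\varepsilon>0$. Choose a Kähler class $\theta$ on $Y$ such that $-K_P+\theta$ is Kähler. Then $L+\theta-\varepsilon E$ is nef for small $\varepsilon$. Using $L^2\cdot\theta=0$ we get
$$6\theta^2\le(M+\theta)^3\le(L+\theta-\varepsilon E)^3=6\theta^2-\varepsilon^3,$$
a contradiction.

So $D=0$, and the class $L+\theta$ comes from $X$. Hence $p$ factors through a bimeromorphic morphism $X\to P$. It has no ramification divisor, so it is an isomorphism. ∎

## 2. Fibers of types I and II

**(2.1)** Let $F$ be of type I. A multiple of $K_{X/C}$ is linearly equivalent to a vertical divisor. By (0.4.2) and the nefness of $N$, this divisor has constant slope in each fiber. So $mK_{X/C}\sim f^*L$ for some $m>0$, with $\deg L\le-m\lambda$.

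For a local generator $\Omega^{\otimes m}$ of $L$ put
$$I(t)=\int_{X_t}\Omega_t\wedge\bar\Omega_t.$$
This function is locally bounded away from $0$ on all of $C$.

**2.2 Lemma.** *If $-\log I$ is subharmonic on $C^\circ$, then $\lambda=0$ and $f$ is a submersion.*

**Proof.** The metric $I^m$ extends to a semipositive singular metric on $L$. So $\lambda=0$ and the metric is flat. Near $c\in C$ we may therefore assume $I=1$. By 0.5(1), $X_c$ is canonical.

Pass to the étale cover of $f^{-1}(\mathbf D)$ on which $\Omega$ is single-valued. The class $[\Omega_t]$ is holomorphic on the universal cover of $\mathbf D\setminus\{c\}$. Polarising $I=1$ gives that $[\Omega_t]\cdot[\bar\Omega_s]$ is independent of $s$ and $t$. Hence, if $M$ is the monodromy, $v=(M-1)[\Omega_t]$ satisfies $v\cdot\bar v=0$.

By Picard–Lefschetz, $v$ lies in the span of the vanishing cycles, which is negative definite. So $v=0$. As $M-1$ is invertible on this span, all periods over vanishing cycles are zero. By 0.5(2), $X_c$ is smooth. ∎

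**2.3 Proposition.** *Let $F$ be of type I, but not as in (a). Then $\lambda=0$ and $f$ is a submersion.*

**Proof.** Work over a disc in $C^\circ$, on the same étale cover. Let $\xi$ be the $(1,1)$-part of $\partial_t[\Omega_t]$. Griffiths' curvature formula reads
$$\partial_t\bar\partial_t(-\log I)=-\frac{\xi\cdot\bar\xi}{[\Omega_t]\cdot[\bar\Omega_t]}.$$
On a Kodaira surface $H^{1,1}$ is negative definite, so 2.2 applies.

In the other cases, uncountably many fibers have positive algebraic dimension. Hence there is a flat integral class $\kappa\ne0$ with $\kappa^2\ge0$ which is orthogonal to $[\Omega_t]$ for uncountably many $t$, and so for all $t$. Then $\xi\cdot\kappa=0$, and $\xi\cdot\bar\xi\le0$ by the Hodge index theorem. Again 2.2 applies. ∎

**2.4 Proposition.** *If $F$ is of type II, then $\lambda=0$ and $f$ is a submersion.*

**Proof.** For $k\gg0$ the bundle $M=-K_X+kF$ is nef and big, so $X$ is Moishezon. On a projective resolution $\pi:X'\to X$ we have $\pi^*(M-K_X)\sim_{\mathbf Q}\Delta$ with $(X',\Delta)$ klt, and $K_{X'}+\Delta\sim_{\mathbf Q}\pi^*M+K_{X'/X}$. By [BCHM] the section ring of $M$ is finitely generated. Hence $M$ is semiample [La04, 2.3.15].

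For large $k$ we obtain a crepant morphism $X\to X^+$ over $C$, where $X^+$ is projective with canonical singularities and $-K_{X^+}$ is nef. By [Wa22], the Albanese map of a projective klt variety with nef anticanonical divisor is a locally trivial fibration. So $C$ is elliptic and $X^+$ is locally a product $\mathbf D\times F^+$.

Every crepant divisor over this product appears on its crepant resolution $\mathbf D\times\tilde F^+$. Therefore $\partial/\partial t$ lifts to $X$ in codimension one, hence everywhere. Thus $df$ has no zeroes. ∎

## 3. Anticanonical divisors

Throughout this section $F$ is of type III.

**3.1 Lemma.** *Let $E$ be a horizontal prime divisor whose general fiber is a disjoint union of elliptic curves. Let $T\equiv N$ be a closed positive current with generic Lelong number $\nu\ge1$ along $E$, and put $R=T-\nu[E]$. Then $E\to C$ is smooth and $R|_E\equiv0$. In particular the divisorial part of $R$ is disjoint from $E$. If $\nu>1$, then $N|_E\equiv0$.*

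**Proof.** On $\tilde E$ we have
$$K_{\tilde E/C}+B_E+\frac1\nu R+\Big(1-\frac1\nu\Big)N\equiv0.$$
By Kodaira's canonical bundle formula, $K_{\tilde E/C}$ is $\equiv$ an effective divisor, which is zero only if $\tilde E\to C$ is smooth. The other terms are pseudo-effective, so all terms vanish. ∎

**(3.2)** For the rest of the section let $S$ be an effective divisor without vertical components such that $S_t\in|-K_{X_t}|$ for general $t$. Then $N\sim S+D$ with $D$ vertical. We put $U_t=X_t\setminus S_t$.

If $D\sim f^*L$ with $\deg L=0$, then $K_{X/C}+S$ is the pull-back of a unitary flat bundle. In that case $\Omega=(\Omega_t)$ denotes a flat local section of norm one. It is a relative 2-form with poles along $S$, defined up to constants of modulus one.

**3.3 Proposition.** *Suppose that the general $S_t$ is smooth and that $D$ is pseudo-effective. Then $\lambda=0$ and $f$ is a submersion.*

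**Proof.** (A) Let $R\equiv D$ be closed and positive. It has no horizontal divisorial part, since $D|_F=0$. Apply 3.1 to $[S]+R$. It shows that $S\to C$ is smooth, that $D|_S\equiv0$, and that the divisorial part of $R$ misses $S$. In particular $f$ is a submersion near $S$.

Let $R_c$ be the divisorial part of $R$ in $X_c$. Then $D-R_c$ is pseudo-effective on all components of $X_c$, so it has constant slope by (0.4.2). Hence $D$ has minimal slope on every component meeting $S$. On the other hand, by (0.4.2) and the nefness of $N$, the maximal slope of $D$ is attained on a component meeting $S$. So $D=f^*L$, and $\deg L=0$.

(B) On each component $S_i$ of $S$ we have $S|_{S_i}\equiv N|_{S_i}\equiv n_iF$ with $n_i\ge\lambda$, by (0.1)(4). Choose a metric on $\mathcal O(S)$ whose curvature restricts on $S_i$ to $f^*\theta_i$, with $\theta_i\ge0$. Let $s$ be the canonical section.

The smooth elliptic fibration $S_i\to C$ is locally trivial. In a trivialisation the residue of $\Omega_t$ is independent of $t$, because the residue map is an isomorphism of unitary flat bundles. So there are constants $a_i>0$ such that
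$$J(t)=\lim_{\delta\to0}\Big(\int_{X_t\cap\{|s|^2>\delta\}}\Omega_t\wedge\bar\Omega_t+\sum a_i\log\delta\Big)$$
exists on $C^\circ$. We claim:

*$J$ is superharmonic. If it is harmonic, then all $\theta_i$ vanish and $[\Omega_t]\in H^2(U_t,\mathbf C)$ is locally constant.*

Work over a disc in $C^\circ$ centered at $0$ and write $\theta_i=dd^c\chi_i$. Multiplying the metric by $e^{\chi_i}$ near $S_i$ makes it flat on $S$ and replaces $J$ by $J_0=J+\sum a_i\chi_i$. Now $S$, together with its hermitian normal bundle, is holomorphically a product over the disc. Extend this to a $C^\infty$ trivialisation of $(X,S)$, and so regard all $\Omega_t$ as closed forms on $U_0$.

Let $\hat U$ be the real oriented blow-up of $X_0$ along $S_0$. Let $\mathcal A$ be the complex of smooth forms on $\hat U$ whose pull-back to the boundary is zero. It computes $H^*_c(U_0)$.

In adapted coordinates $\Omega_t=u\,\frac{dw}w\wedge dz$, with $u=1$ on $S=\{w=0\}$. The trivialisation changes $z$ by $O(|w|)$ and $w$ by $O(|w|^2)$. In polar coordinates for $w$ this gives
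$$\gamma_t:=\Omega_t-\Omega_0\in\mathcal A.$$
Let $\bar V$ be the lift of $\partial/\partial\bar t$ given by the trivialisation. The differential of the holomorphic form $u\frac{dw}w\wedge dz$ is divisible by $dt$, and so is that of any local holomorphic lift of $\Omega$. Cartan's formula therefore gives $\bar\partial_t\Omega_t=d(i_{\bar V}\Omega|_{U_t})$. Since $\bar Vz$ and $\bar V\log w$ are $O(|w|)$, this primitive lies in $\mathcal A$. So $[\gamma_t]\in H^2_c(U_0,\mathbf C)$ is holomorphic in $t$.

By Stokes' theorem, $\ell(\gamma)=\int\gamma\wedge\bar\Omega_0$ is a well-defined linear form on $H^2(\mathcal A)$. We have
$$J_0(t)=J_0(0)+2\,{\rm Re}\,\ell(\gamma_t)+[\gamma_t]\cdot[\bar\gamma_t].$$
The intersection form on $H^2_c(U_0)$ is negative semidefinite. Indeed, either $b_2(X_0)=0$, or $H^2(X_0)$ has signature $(1,*)$ and $H^2_c(U_0)$ maps to the orthogonal complement of the non-zero isotropic class $[S_0]$. Its radical is the kernel of $H^2_c(U_0)\to H^2(U_0)$. The claim follows.

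(C) The contribution to $J$ of a neighborhood of $S$ is bounded on $C$, and the remaining integral is positive. So $J$ is bounded below. It therefore extends superharmonically to $C$ and is constant. Hence $\lambda\le n_i=0$, and the periods are locally constant. All fibers are canonical by 0.5(1), and smooth by 0.5(2). ∎

**3.4 Proposition.** *Suppose that $F$ is rational, that the general $S_t$ is singular, and that $D\sim D'+f^*L$ with $D'\ge0$ vertical and $\deg L\ge0$. Then $\lambda=0$, $D'=0$ and $\deg L=0$. Near every point of $S$, the map $f$ is a submersion and $(X,S)$ is a product over $C$.*

**Proof.** Replace $D$ by the effective vertical divisor $D'+(\deg L)F\equiv D$. Write $S=\sum m_iS_i$, and let $\tilde S_i\to C_i\to C$ be the Stein factorisation. Since $S_t$ is connected, $N|_{\tilde S_i}\equiv nF$ with $n\ge\lambda$ independent of $i$. Adjunction gives $K_{\tilde S_i/C_i}+\Delta_i\equiv0$, where
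$$\Delta_i=B_{S_i}+{\rm Ram}(C_i/C)+\frac1{m_i}\Big(D+\sum_{j\ne i}m_jS_j\Big)+\Big(1-\frac1{m_i}\Big)nF\ \ge0.$$
Call $S_i$ *good* if $\tilde S_i\to C_i$ is a $\mathbf P_1$-bundle and ${\rm Supp}\,\Delta_i$ is étale over $C_i$. We shall show that $n=0$ and that all $S_i$ are good.

(A) Call an irreducible horizontal curve $\Gamma$ *special* if the general $S_t$ has, along $\Gamma$, one of the five singularities in the table below. On the normalisation $\tau\mapsto\gamma(\tau)$ of $\Gamma$, let $W\subset\gamma^*T_X$ be the rank 2 subbundle which is the kernel sheaf of $df$. Then $\deg W=N\cdot\Gamma+e$, where $e\ge0$ counts the zeroes of $df$ along $\gamma$.

Take a local frame $w_1,w_2$ of $W$. In the last two cases let $w_1$ span the double tangent for general $\tau$. Using coordinates on $X$, restrict an equation of $S$ to the planes $\gamma(\tau)+xw_1(\tau)+yw_2(\tau)$, and take the weighted initial form in $x,y$. Its coefficients are holomorphic in $\tau$. We form the following invariants.

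| singularity | invariant of the initial form | section of | $\ell$ |
|---|---|---|---|
| $xy$ | discriminant | $2S-2\det W$ | $1$ |
| $x^2y^2$ | quadratic invariant of the quartic | $2S-4\det W$ | $1/2$ |
| $x^3+y^3$ | discriminant | $4S-6\det W$ | $2/3$ |
| $y^2+x^4$ | $a(b^2-4ad)$, for $ay^2+bx^2y+dx^4$ | $3S-4\det W$ | $3/4$ |
| $y^2+x^3$ | $a^3b^2$, for $ay^2+bx^3$ | $5S-6\det W$ | $5/6$ |

At a general point, $(X,S)$ is a product along $\Gamma$. There the invariant is non-zero and transforms as a section of the bundle indicated. By continuity it is a global holomorphic section. Hence
$$\ell\,S\cdot\Gamma\ \ge\ N\cdot\Gamma+e\ =\ S\cdot\Gamma+D\cdot\Gamma+e.$$
As $N\cdot\Gamma\ge0$ and $\ell\le1$, equality holds and $e=0$. So $D$ misses $\Gamma$, $f$ is a submersion along $\Gamma$, and the invariant has no zeroes. If $\ell<1$, we also get $n=0$.

Thus the fiber of $S$ has the same singularity at every point of $\Gamma$. By semicontinuity of the Milnor number of the reduced curve, nearby fibers have just one singular point nearby. Hence $\Gamma$ is étale over $C$. Since simple singularities have no moduli, $(X,S)$ is locally a product along $\Gamma$.

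(B) We now treat the components of maximal multiplicity, according to the Kodaira type of the general $S_t$.

*Kodaira types $II,III,IV$.* By (A), $n=0$. The special curve induces on each $\tilde S_i$ a section with coefficient 2 in $\Delta_i$, disjoint from the rest of $\Delta_i$. So $S_i$ is good by 0.6.

*Kodaira types $I_k$ and $I_k^*$ with $k\ge1$.* The special curves are the double curves of the union of the components of maximal multiplicity. For $I_k^*$ we know $n=0$ from (A). Let $\Sigma_i\subset\tilde S_i$ be the preimage of the special curves. By (A), Lemma 0.6 applies and gives $\Sigma_i^2\le0$. The tangents to the two branches split $W$ after an étale double cover, so
$$\sum_i\Sigma_i^2=\sum_\Gamma\deg W=\sum_\Gamma N\cdot\Gamma\ge0.$$
Hence $n=0$ and these components are good.

*Kodaira types $I_0^*,IV^*,III^*,II^*$.* On the central component all horizontal coefficients of $\Delta_i$ are $<1$. It is good by 0.6. Since $m_i>1$, this forces $n=0$.

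(C) Let $S_i$ be good, and let $S_j$ be an adjacent component with $m_j<m_i$. Since ${\rm Supp}\,\Delta_i$ is smooth and horizontal, $S_i$ and $S_j$ are smooth and transversal along their intersection. This intersection is étale over $C$ and meets no other component of $S+D$. On $\tilde S_j$ it gives a section with coefficient $m_i/m_j>1$, disjoint from the rest of $\Delta_j$. So $S_j$ is good by 0.6. By induction all components are good.

It follows that $\lambda=0$ and $D\cap S=\emptyset$. Away from the special curves, $S$ has relative normal crossings over $C$, which gives the local product structure. Finally, the maximal slope of $D$ in any fiber is attained on a component meeting $S$, by (0.4.2). So $D=0$. ∎

**3.5 Proposition.** *In the situation of 3.4, $f$ is a submersion unless $F$ is as in (b). In case (b), $f$ is a submersion if there is a divisor $H$ on $X$ with $H\cdot S_t\ne0$.*

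**Proof.** If $S_t$ is a cycle, let $q(t)\in\mathbf C^*$ be the class of its normal bundle, defined up to inversion. Then $q+q^{-1}$ is holomorphic on $C$, hence constant. Case (b) means $|q|\ne1$.

(A) *All fibers are canonical.* Let $G$ be the component of $X_c$ containing $S_c$. By (0.4.1), $K_{\tilde G}+S_c+B\sim0$. Suppose $B\ne0$. Then $H^2(\mathcal O_{\tilde G}(-S_c))=H^0(\mathcal O(-B))^*=0$, so $H^1(\mathcal O_{\tilde G})$ maps onto $H^1(\mathcal O_{S_c})\ne0$.

On every compact surface $H^1(\mathbf C)\to H^1(\mathcal O)$ is surjective. Hence $H^1(\tilde G,\mathbf C)\to H^1(S_c,\mathbf C)$ is non-zero. So $S_c$ is a cycle. Moreover $\tilde G$ is not Kähler, since its Albanese map contracts $S_c$. Thus $\tilde G$ is of class VII, with $b_1=1$, and $S_c$ is numerically trivial on it. This excludes the existence of $H$.

A power of $\mathcal O_{\tilde G}(S_c)$ is then the flat bundle of a character of $H_1(\tilde G,\mathbf Z)$. The character is not unitary, since the bundle has a section with zeroes. The loop in $S_c$ has infinite order in $H_1(\tilde G,\mathbf Z)$, which has rank one. So $|q|\neq1$, contrary to our assumptions.

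(B) *The periods are constant.* For $t\in C^\circ$ consider $\mathbf H_t=H_2(U_t,\mathbf R)\simeq H^2_c(U_t,\mathbf R)$. There is an exact sequence
$$0\to H^1(S_t,\mathbf R)\to\mathbf H_t\to\Lambda_t\to0,$$
where $\Lambda_t\subset H^2(X_t,\mathbf R)$ is the orthogonal complement of the components of $S_t$. The intersection form on $\mathbf H_t$ is negative semidefinite. Its radical $\mathbf K_t$ is spanned by an integral lift $\delta$ of $[S_t]$ and, if $S_t$ is a cycle, by a generator $\gamma$ of $H^1(S_t,\mathbf Z)$.

The radical is represented by cycles close to $S_t$. By 3.4, the periods of $\Omega_t$ over $\mathbf K_t$ are therefore holomorphic near every point of $C$.

- If $S_t$ is not a cycle, $|\int_\delta\Omega_t|^2$ is a subharmonic function on $C$. So this period is locally constant.
- If $S_t$ is a cycle, the same holds for $\int_\gamma\Omega_t$, which is a non-zero double residue. Moreover $q^{\pm1}=\exp\big(2\pi i\int_\delta\Omega_t\big/\int_\gamma\Omega_t\big)$ by [Lo81], see [Fr15, §3]. So $\int_\delta\Omega_t$ is locally constant too.

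Outside case (b), these periods lie on a real line. We normalise $\Omega$ so that they are real. Then ${\rm Im}[\Omega_t]$ is a harmonic section of the dual of the definite local system $\mathbf H/\mathbf K$, defined up to sign. If all periods on $\mathbf K$ vanish, we use $[\Omega_t]$ itself instead.

The squared norm of this section is subharmonic on $C^\circ$. It is bounded, by (A) and simultaneous resolution, hence constant. So the section is flat, and all periods are locally constant.

If $H$ exists, apply the same argument to the subsystem of $\mathbf H$ orthogonal to $H$. It is a complement of $\mathbf R\delta$, and its radical is $\mathbf R\gamma$.

In all cases $f$ is a submersion by 0.5(2). ∎

## 4. Fibers of type III

**4.1 Proposition.** *If $F$ is of type III.1, then $\lambda=0$ and all fibers are canonical.*

**Proof.** (A) The relative pluri-anticanonical map is a meromorphic map to a ruled surface over $C$. By flattening we obtain a modification $\pi:X'\to X$, with $X'$ normal, and an equidimensional elliptic fibration $g':X'\to Y'$ onto a smooth projective surface.

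Write $-\pi^*K_X\sim_{\mathbf Q}g'^*H'+D$, where $D\ge0$ is $g'$-vertical and contains the full preimage of no curve. Since $D$ is nef on the fibers, Zariski's lemma on transversal slices gives $D=0$. So $H'$ is nef.

Contract the fiber components of $Y'\to C$ on which $H'$ has degree zero. This gives a projective surface $Y$ with rational singularities, on which $H'$ descends to a nef divisor $H$ that is ample over $C$. The map $X'\to Y$ is then constant on the fibers of $\pi$. We obtain a morphism $g:X\to Y$ with $-K_X\sim_{\mathbf Q}g^*H$.

(B) We derive Kodaira's canonical bundle formula in a metric form. Over the smooth locus of $Y$, let $\eta^{\otimes m}$ be a local generator of $-m(H+K_Y)$. It generates $mK_{X/Y}$. On a smooth fiber put $\|\eta\|^2=\int i\eta\wedge\bar\eta$. Let $\delta$ be the discriminant and $j$ the modular invariant of the period lattice of $\eta$. The expansion of the discriminant at the cusp gives, with absolute constants,
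$$\|\eta\|^2\asymp\big(|\delta|(1+|j|)\big)^{-1/6}\log(2+|j|).\tag{$*$}$$

The function $j$ is meromorphic on $Y$. The function $\|\eta\|^2$ is locally integrable by Fubini's theorem. Near the general point of any curve it is bounded away from zero, since $g$ has the local form $(z_1^k,z_2)$ at a general point of a divisor over that curve. So $\delta^m$ extends to a holomorphic section of $-12m(H+K_Y)$. Writing its divisor as $m(12\,\Xi+j^*(\infty))$, we see from $(*)$ that the coefficients of $\Xi$ lie in $[0,1)$.

Take $k\gg0$ and points $a_1=0$, $a_2=\infty$, and $a_3,\dots,a_k$ general. Put
$$\Delta=\Xi+\frac1{12k}\sum j^*(a_i)+\lambda Y_t,$$
omitting the sum if $j$ is constant. Then $K_{Y/C}+\Delta+H\equiv0$, and the horizontal coefficients of $\Delta$ are $<1$.

Apply 0.6 on the minimal resolution of $Y$. It shows that $Y$ is a $\mathbf P_1$-bundle and that ${\rm Supp}\,\Delta$ is étale over $C$. In particular $\lambda=0$ and $j$ is a morphism. By $(*)$, in suitable local coordinates $(t,z)$ on $Y$ we have $\|\eta\|^2\le{\rm const}\,|z|^{-2b}$ with $b<1$. Integrating over $Y_t$ and applying 0.5(1) finishes the proof. ∎

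**4.2 Proposition.** *If $F$ is rational of type III, then $f_*N$ contains a line bundle $L$ with $\deg L\ge0$. Consequently $N\sim S+D'+f^*L$, with $S$ as in (3.2) and $D'\ge0$ vertical.*

**Proof.** (A) Let $h^0(-K_F)=2$. By 4.1, $C$ is elliptic and all fibers are canonical. Their minimal resolutions are rational of type III with $h^0(-K)\ge2$. So each $|-K_{X_c}|$ is a base point free pencil.

Thus $V=f_*N$ defines a surjective morphism $X\to\mathbf P(V)$, and $N$ is the pull-back of $\mathcal O(1)$. Hence $V$ is nef. On an elliptic curve such a bundle has a line subbundle of non-negative degree.

(B) Let $h^0(-K_F)=1$ and $L=f_*N$. The higher direct images of $\mathcal O_X$ and of $-K_X$ are torsion sheaves. We need three facts.

*First, $R^1f_*\mathcal O_X=0$.* A topologically trivial line bundle on $f^{-1}(\mathbf D)$ is trivial on the smooth fibers. So it comes from a divisor supported in the central fiber, and there are only countably many of these. By the exponential sequence, the vector space $H^1(f^{-1}(\mathbf D),\mathcal O)$ is countable, hence zero.

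*Second, $(-K_X)^3\ge0$.* Write $-K_X\sim S+D$, with $S\ge0$ horizontal and $D$ vertical. We have $K_X^2\cdot G\ge0$ for every prime divisor $G$, by (0.1)(4). Since $K_X^2\cdot F=0$, equality holds if $G$ is vertical. So $(-K_X)^3=K_X^2\cdot S\ge0$.

*Third, $R^2f_*(-K_X)=0$.* By duality we must show $H^0(X_c,2K_X)=0$. Given a non-zero section, let $Z<X_c$ be the largest divisor on which it vanishes. Let $G$ be a component on which $Z$ has minimal slope. This slope is $<1$, so $(2K_X-Z)|_{\tilde G}$ has a non-zero section. By (0.4.2) and nefness, $K_X|_{\tilde G}\equiv0$ and the neighbors of $G$ have the same slope.

Repeating this, we get $K_X\equiv0$ on all components of $X_c$. Now apply (0.4.2) to a component on which $D$ has minimal slope. It misses $S$, and its neighbors again have minimal slope. So $S\cap X_c=\emptyset$, which is absurd.

Riemann–Roch now yields
$$\deg L-\tfrac32\lambda=\chi(L-K_C)\ \ge\ \chi(-K_X)=\tfrac12(-K_X)^3+3\chi(\mathcal O_X)\ \ge\ -\tfrac32\lambda.\qquad∎$$

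**4.3 Proposition.** *If $F$ is of type III.3 or III.4, then $\lambda=0$ and $f$ is a submersion.*

**Proof.** Since $f_*N$ has rank one, there is a unique divisor $S$ as in (3.2). Let $T\equiv N$ be a closed positive current, with weight $\varphi$.

(A) *Suppose $T$ has generic Lelong number $\nu>1$ along a component $E$ of $S$.* In type III.4 this is automatic. Indeed, by Siu's theorem the generic Lelong number is that of almost every slice, and 0.3 applies to the slices.

By 3.1, $E\to C$ is smooth and $N|_E\equiv0$. So $\lambda=0$. By 0.5(3) it suffices to show that each $X_c$ is canonical.

Let $G\subset X_c$ be the component containing a connected component $E_0$ of $E\cap X_c$. Suppose $B\ne0$ in (0.4.1). Then $B\cap E_0=\emptyset$ and $N\cdot E_0=E_0^2=0$. By the Hodge index theorem, or by (0.1)(4) if $\tilde G$ is not Kähler, $N\cdot B=0$. So $\chi(\mathcal O_B)=0$ and $h^0(\omega_B)\ge1$.

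The surface $\tilde G$ has Kodaira dimension $-\infty$ and contains an elliptic curve, so $h^1(K_{\tilde G})\le1$. The sequence
$$0\to K_{\tilde G}\to K_{\tilde G}(E_0+B)\to\omega_{E_0}\oplus\omega_B\to0$$
then shows that $K_{\tilde G}+E_0+B\sim E_0-N$ is effective. But $N-\nu E_0$ is pseudo-effective on $\tilde G$, by 3.1 and (0.1)(2). As $\nu>1$, this is a contradiction.

(B) *Otherwise $F$ is of type III.3 and the Lelong numbers are $\le1$.* By 3.3 it is enough to show that $N-S$ is pseudo-effective.

Over a disc $\mathbf D\subset C^\circ$ write $S=E_1+E_2$, with generic Lelong numbers $\nu_1,\nu_2$. By (0.1)(4) the normal bundle of $E_i$ is unitary flat over $\mathbf D$. So it is non-torsion on every fiber, and all fibers over $C^\circ$ are of type III.3.

There are positive constants $r_1,r_2$, independent of $\mathbf D$, with $r_1E_1\equiv r_2E_2$ on $f^{-1}(\mathbf D)$.

- In the ruled case, $E_1-E_2$ is the pull-back of the normal bundle of $E_1$ under the ruling. Take $r_1=r_2=1$.
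- In the Hopf case, $b_1=h^{0,1}=1$ and $b_2=0$. The sequence $0\to\mathbf R\to\mathcal O\to\mathcal H\to0$, with $\mathcal H$ the sheaf of pluriharmonic functions, identifies $H^{1,1}_{BC}(f^{-1}(\mathbf D))$ with the harmonic functions on $\mathbf D$, canonically up to sign. The value at $t$ is the restriction of the class to $X_t$. The functions attached to $E_1,E_2$ have no zeroes and have the same sign. Their absolute values are positive harmonic functions on a finite cover of $C^\circ$, hence constant.

Choose $\rho$ on $f^{-1}(\mathbf D)$ with $dd^c\rho=r_1[E_1]-r_2[E_2]$. It is unique up to a harmonic function of $t$. Let $s$ be a section of $N$ over $\mathbf D$ with divisor $S$. By (0.2),
$$\varphi-\log|s|^2=\Psi(t,\rho),$$
where $\Psi(t,{\rm Re}\,z)$ is psh. For almost all $t$, the convex function $\Psi(t,\cdot)$ has asymptotic slopes $(\nu_1-1)/r_1$ at $-\infty$ and $(1-\nu_2)/r_2$ at $+\infty$.

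If $\nu_1=\nu_2=1$ there is nothing to prove. Otherwise take $\varepsilon$ strictly between these two numbers. If the monodromy exchanges $E_1$ and $E_2$, then $\nu_1=\nu_2$, and we take $\varepsilon=0$. By Kiselman's minimum principle [Ki78],
$$\varphi_\varepsilon=\log|s|^2+\varepsilon\rho+\inf_{x\in\mathbf R}\big(\Psi(t,x)-\varepsilon x\big)$$
is psh and not identically $-\infty$. It is independent of the choices of $s$ and $\rho$. Since $\varphi_\varepsilon\le\varphi$, it extends to a psh weight on $N$ over all of $X$.

Its Lelong numbers along $S$ are $1+\varepsilon r_1$ and $1-\varepsilon r_2$. Letting $\varepsilon\to0$ shows that $N-S$ is pseudo-effective. ∎

## 5. The Main Theorem

**5.1 Theorem.** *Let $X$ be a compact complex threefold with $-K_X$ nef. Then $\alpha$ is a surjective submersion, except possibly in the cases (a) and (b) of the introduction. In case (b), $\alpha$ is surjective.*

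**Proof.** By 1.1 we may assume that $\alpha(X)$ is a curve. Let $f:X\to C$ be the Stein factorisation; then $C$ has genus at least one. If $\lambda=0$, the image of $C$ is a subtorus, hence equals $A$, and $C\to A$ is étale. So it suffices to show that $\lambda=0$ and that $f$ is a submersion.

For types I and II use 2.3 and 2.4. If $F$ is irrational of type III, use 4.1 with 0.5(3), or 4.3. If $F$ is rational of type III, take the divisor $S$ from 4.2. Apply 3.3 if the general $S_t$ is smooth, and 3.4 and 3.5 otherwise. Proposition 3.4 gives $\lambda=0$ also in case (b). ∎

For pluriclosed metrics on twistor spaces, and their use in cycle spaces, compare [Ve14].

**5.2 Corollary.** *If moreover $X$ has a pluriclosed metric, or has algebraic dimension $\ne1$, then $\alpha$ is a surjective submersion.*

**Proof.** We may assume that we are in case (a) or (b).

(A) In case (a) the algebraic dimension is clearly 1. In case (b), suppose some meromorphic function is non-constant on $F$, and let $H$ be a general level divisor. No multiple of $S_t$ moves, so $H\cdot S_t>0$ by the Hodge index theorem. Then 3.5 applies.

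(B) Let $\omega$ be pluriclosed. The smooth fibers are Kähler. So there is a unique $(2,0)$-form $\sigma_t$ on $X_t$, orthogonal to the holomorphic 2-forms, with $d\sigma_t=\partial\omega|_{X_t}$. The class $\kappa(t)=[\omega-\sigma_t-\bar\sigma_t]$ is real of type $(1,1)$, and
$$\kappa^2=\int_{X_t}(\omega^2+2\sigma_t\wedge\bar\sigma_t)\ \ge\ \int_{X_t}\omega^2$$
is bounded away from zero.

Over a disc, the closed form $\partial\omega$ is exact, say $\partial\omega=d\beta$. Extend the $\sigma_t$ to a $(2,0)$-form $\sigma$ and put $v(t)=[\beta-\sigma]\in H^2(X_t,\mathbf C)$. The form $d(\beta-\sigma)$ has only the types $(3,0)$ and $(2,1)$. Contracting with lifts of $\partial/\partial\bar t$ and $\partial/\partial t$ gives
$$\bar\partial_tv\in H^{2,0},\qquad\partial_tv\in H^{2,0}\oplus H^{1,1}.$$
Also $\kappa-v-\bar v=[\omega-\beta-\bar\beta]$ is constant. Correcting $2iv$ by a constant and by a smooth section of $H^{2,0}$, we obtain a holomorphic class $z(t)$ such that $z'$ is orthogonal to $H^{2,0}$ under the cup product and $({\rm Im}\,z)^{1,1}=\kappa$.

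(C) *Case (a).* Equip $\mathbf C\oplus H^2(F,\mathbf C)\oplus\mathbf C$ with the Mukai pairing
$$\langle(r,a,s),(r',a',s')\rangle=a\cdot a'-rs'-sr',$$
which has signature $(4,*)$. Let $\Pi_t$ be the plane spanned by $(1,z,z^2/2)$ and $(0,\Omega_t,z\cdot\Omega_t)$. It is isotropic, and its hermitian Gram determinant is $2I\kappa^2$. So it is positive definite, and the orthogonal complement of $\Pi_t\oplus\bar\Pi_t$ is negative definite.

Since $z'\cdot\Omega_t=0$, the derivatives of sections of $\Pi_t$ pair to zero with $\Pi_t$. By Griffiths' curvature formula, $-\log(I\kappa^2)$ is therefore subharmonic, and it is harmonic only if $\Pi_t$ is constant.

As in 2.2, this weight defines a semipositive metric on $L$, and $\deg L\le0$. So $\Pi_t$ is constant. Intersecting $\Pi_t$ with $\{r=0\}$ shows that the line $\mathbf C[\Omega_t]$ is constant. Hence $\log I$ is harmonic and 2.2 applies.

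(D) *Case (b).* Now $\kappa={\rm Im}\,z$. The function $\kappa\cdot S_t=\int_{S_t}\omega$ is positive and harmonic on $C^\circ$, hence constant. So $z'\cdot S_t=0$, and therefore $z'\cdot\bar z'\le0$. Then $\kappa^2$ is positive and superharmonic, hence constant. This gives $z'\in\mathbf C[S_t]$. As $\kappa^2$ is constant and $\kappa\cdot S_t>0$, it follows that $\kappa$ is flat.

Take a $(-1)$-curve in $F$, and consider the component of the cycle space formed by its deformations. On it the $\omega$-volume is the product with $\kappa$, hence constant. By Bishop's theorem the component is compact. It sweeps out a divisor $H$ with $H\cdot S_t>0$, and 3.5 applies. ∎

## 6. The exceptional cases

**(6.1)** *Case (a).* These examples are classical. Let $Z\to\mathbf P_1$ be the twistor family of a K3 surface or of a 2-dimensional torus. Its relative canonical bundle is the pull-back of $\mathcal O(-2)$.

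Take a curve $C$ of genus $g\ge2$ and a finite map $C\to\mathbf P_1$ of degree $d\ge g-1$. Put $X=Z\times_{\mathbf P_1}C$. Then $-K_X$ is the pull-back of a line bundle of degree $2d-2g+2\ge0$, hence nef. The map $X\to C\to{\rm Jac}(C)$ factors through $\alpha$, and its image is not a subtorus. So $\alpha$ is not surjective.

**6.2 Proposition.** *There is a compact threefold $X$ with $-K_X$ nef whose Albanese map is a fibration over an elliptic curve, with rational general fiber and eight singular fibers.*

By 5.1 such a threefold is of type (b). The isomorphisms used below are instances of the symmetries of [Sa01]; see also [Lo81] and [GHK15].

**Proof.** Fix a real number $c>1$.

(A) Let $Y'$ be the smooth toric surface with torus coordinates $(u,\xi)$ and rays
$$(0,\pm1),\quad(\pm1,0),\quad(\pm1,1),\quad(\pm2,1).$$
Let $\mathbf E=\{s+s^{-1}:c^{-1}<|s|<c\}$, the interior of an ellipse, with coordinate $\sigma$. Blow up $Y'\times\mathbf E$ along the following three disjoint smooth curves in the boundary:
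$$\xi^2/u=c\ \text{ on }(2,1),\qquad u\xi^2=c^{-1}\ \text{ on }(-2,1),\qquad u^2-\sigma u+1=0\ \text{ on }(0,-1).$$

We obtain a smooth threefold $X'\to\mathbf E$. Its fibers $X'_\sigma$ are smooth, except for one node each at $\sigma=\pm2$, where the third curve ramifies. The strict transform of the boundary is a trivial family of cycles of eight $(-2)$-curves. It is the polar divisor of the relative form $d\log u\wedge d\log\xi$, which has no zeroes.

(B) Let $Y$ be the toric surface with coordinates $(u,x)$ and rays $\pm(1,0)$, $\pm(2,1)$, $\pm(1,1)$, $\pm(0,1)$. Put $w=x^2/u$. For $s\in\mathbf C^*$ let $F_s$ be the blow-up of $Y$ in the four points
$$u=s\ \text{ on }(0,1),\qquad u=s^{-1}\ \text{ on }(0,-1),$$
$$w=cs^2\ \text{ on }(2,1),\qquad w=c^{-1}\ \text{ on }(-2,-1).$$

For $s\ne\pm1$, the substitution $\xi=x/(u-s)$ gives an isomorphism $F_s\simeq X'_{s+1/s}$. Indeed, over $u\in\mathbf C^*$ it is the elementary transformation at $u=s$. Near $u=0$ and $u=\infty$ it identifies the fans and the blown-up points.

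The monomial map
$$(u,x)\mapsto\Big(\frac{su}{x^2},\ \frac{u}{\sqrt c\,x}\Big)$$
preserves the fan of $Y$ and sends $(u,w)$ to $(s/w,\,u/(cs))$. It therefore induces an isomorphism $F_s\simeq F_{1/(cs)}$. Both isomorphisms are holomorphic in $s$ and preserve the 2-form.

(C) The map $s\mapsto s+s^{-1}$ identifies the annulus $c^{-1}<|s|<1$ with $\mathbf E\setminus[-2,2]$. The involution $s\mapsto1/(cs)$ exchanges the two ends of this annulus. Glue two copies of $X'$ over the annulus by this involution, using (B). The result is a compact threefold over $\mathbf P_1$ with four nodal fibers.

Let $C\to\mathbf P_1$ be a double cover branched at four other points, and let $f:X\to C$ be the pull-back. Then $X$ is smooth, $C$ is elliptic, and $f$ has eight nodal fibers. Since the fibers are rational, $f$ is the Albanese map.

The relative 2-form gives $-K_X\sim S=S_1+\dots+S_8$. Each $S_i$ is a $\mathbf P_1$-bundle over $C$ and contains the two disjoint sections $\Gamma_{i-1}$ and $\Gamma_i$, where $\Gamma_i=S_i\cap S_{i+1}$. The bundle $K_X$ has degree zero on the rulings. So $-K_X|_{S_i}\equiv nF$, with $n$ independent of $i$. Adjunction gives
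$$8n=\sum_i-K_X\cdot\Gamma_i=\sum_i\Big((\Gamma_{i-1}^2)_{S_i}+(\Gamma_i^2)_{S_i}\Big)=0.$$
Thus $-K_X$ is nef on every component of the divisor $S$. By (0.1)(3), $-K_X$ is nef. ∎
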